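\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}

\title[Lefschetz properties via the Koszul complex]
{Lefschetz properties of complete intersections via the Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boij, Migliore, Mir\'o-Roig and Nagel showed that in characteristic zero an artinian complete intersection generated in degree $d$ has the Weak Lefschetz Property in degrees at most $\frac{3d-1}{2}$. We give a short proof that needs only the exactness of the Koszul complex, unique factorization and differentiation. It applies equally to generators of different degrees, with $3d$ replaced by the sum of the three smallest ones.
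\end{abstract}

\maketitle

\section{Introduction}

It is conjectured that over a field $k$ of characteristic zero every artinian complete intersection has the {\it Weak Lefschetz Property (WLP)}; see \cite{RRR}. To state this, let $f_0,\dots,f_n$ be a regular sequence of forms in $R=k[x_0,\dots,x_n]$, and put $A=R/(f_0,\dots,f_n)$. The algebra $A$ has the WLP {\it in degree $t$} if the map
\[
\times\ell\colon [A]_{t-1}\longrightarrow [A]_t
\]
given by a general linear form $\ell$ is injective or surjective. The conjecture asks for this in every degree.

By results of R.~Stanley \cite{S} and J.~Watanabe \cite{W}, the conjecture holds for monomial complete intersections, and therefore for general ones. In three variables it was settled by T.~Harima, J.~Migliore, U.~Nagel and J.~Watanabe, by means of the Grauert--M\"ulich theorem.

\begin{theorem}[\cite{HMNW}, Theorem 2.3]\label{thm:HMNW}
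If $n=2$, then $A$ has the WLP in every degree.
\end{theorem}

In more variables, most of what is known concerns the equigenerated case, where all the $f_i$ have one degree $d\ge 2$. Alzati and Re \cite[Corollary 4]{AR} proved injectivity for $t=d$. Beorchia and Mir\'o-Roig \cite[Theorem 3.4]{B-MR} extended it to $t<d+\lceil d/n\rceil$. A range that does not shrink as $n$ grows was obtained by Boij, Migliore, Mir\'o-Roig and Nagel, first in four variables and recently in general.

\begin{theorem}[\cite{BMMN4} for $n=3$; \cite{BMMN}, Theorem 1.5, for $n\ge4$]\label{thm:BMMN}
If $n\ge 3$ and all the $f_i$ have degree $d\ge2$, then $A$ has the WLP in every degree $t\le\frac{3d-1}{2}$.
\end{theorem}

The proof in \cite{BMMN} realizes $A$ as the Hartshorne--Rao module of a union of two curves. It studies a general hyperplane section of this union using Bertini's theorem, monodromy and the Socle Lemma of Huneke and Ulrich \cite{HU}. When $d$ is odd, the last degree $t=\frac{3d-1}{2}$ takes a separate case analysis, involving liaison and the Cayley--Bacharach theorem.

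The purpose of this paper is to give a direct proof that uses none of these tools and has no cases. The equality of the degrees plays no role in it, so we prove the following statement.

\begin{theorem}\label{thm:main}
Let $n\ge3$, and let $f_0,\dots,f_n$ have degrees $d_0\le d_1\le\dots\le d_n$, with $d_3\ge2$. For a general linear form $\ell$, the map $\times\ell\colon[A]_{t-1}\to[A]_t$ is injective whenever
\[
t\le\frac{d_0+d_1+d_2-1}{2}.
\]
\end{theorem}

Taking $d_0=\dots=d_n=d$ gives Theorem~\ref{thm:BMMN}. The argument also reproves Theorem~\ref{thm:HMNW} (see Remark~\ref{rmk:three}). For other results on unequal degrees, see \cite{BMMN4} in four variables and \cite{Ku} when the initial degree is sufficiently large.

Here is the idea. A failure of injectivity gives a non-Koszul syzygy $a$ of the $f_i$ on the generic hyperplane. Differentiating $a$ with respect to the hyperplane gives further syzygies, of degree one higher. In our range of degrees, the Koszul complex forces them to be proportional to $a$. It follows that $a$, once cleared of common factors, does not depend on the hyperplane. So it is a syzygy over $R$, where all syzygies are Koszul.

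Several ingredients come from earlier work. The passage from the WLP to syzygies on a hyperplane is used in \cite{HMNW}, \cite{BK} and \cite{B-MR}. Differentiating along a family of linear subspaces, and descending to $\PP^n$ when the derivative vanishes, is the standard method for proving the Grauert--M\"ulich theorem \cite[Chapter II, \S2]{OSS} and Flenner's restriction theorem \cite{F}. Differentiation with respect to a general linear form is also the principle behind the Socle Lemma, and it is applied to the WLP in \cite[Section 4]{AR}. The closest precedent is the first part of the proof in \cite[Section 4]{BMMN}, where a $2\times2$ minor formed from two relations vanishes for degree reasons and a coprimality argument follows. What we add is to apply such a vanishing directly to a syzygy and its derivatives, and to reach the last degree through the three-term identity \eqref{eq:three}.

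Section~\ref{sec:background} recalls the Koszul complex, and Sections~\ref{sec:construction} and~\ref{sec:main} contain the proof. In Section~\ref{sec:applications} we recover the two applications given in \cite{BMMN}.

\section{Background}\label{sec:background}

Throughout, $k$ is any field of characteristic zero, $n\ge2$, and $R$, $f_0,\dots,f_n$ and $A$ are as above. We write $d_p=\deg f_p$, with $1\le d_0\le\dots\le d_n$, and we set
\[
\sigma=d_0+d_1+d_2.
\]

\begin{definition}
Let $S$ be a graded $R$-algebra. The {\it Koszul complex} $K(S)$ is the exterior algebra of the free $S$-module with basis $e_0,\dots,e_n$, together with the $S$-linear differential $\delta$ determined by $\delta e_p=f_p$ and
\[
\delta(a\wedge b)=\delta a\wedge b+(-1)^r a\wedge\delta b\qquad\text{for } a\in K_r(S).
\]
Here $K_r(S)$ is the $r$-th exterior power. We put $\deg e_p=d_p$, so that $\delta$ preserves degrees.
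\end{definition}

In particular, a product of cycles is a cycle. The cycles in $K_1(S)$ are the elements $\sum a_pe_p$ with $\sum a_pf_p=0$, that is, the syzygies of the $f_p$ over $S$. We quote one textbook result.

\begin{lemma}[\cite{M}, Theorem 16.5]\label{lem:koszul}
If $f_0,\dots,f_n$ is a regular sequence in $S$, then $H_r(K(S))=0$ for all $r\ge1$.
\end{lemma}

\section{The basic construction}\label{sec:construction}

We work on a hyperplane whose coefficients are new variables $u_1,\dots,u_n$ of degree $0$. Set
\[
L=x_0-u_1x_1-\dots-u_nx_n,\qquad T=R[u_1,\dots,u_n]/(L),\qquad K=K(T).
\]
Eliminating $x_0$ identifies $T$ with the polynomial ring $k[u_1,\dots,u_n,x_1,\dots,x_n]$, in which $x_0$ stands for $\sum u_ix_i$. It is graded by the degree in the $x_i$, and $[T]_0=k[u]$.

\begin{lemma}\label{lem:homology}\leavevmode
\begin{itemize}
\item[(a)] $H_r(K)=0$ for all $r\ge2$.
\item[(b)] If $[H_1(K)]_t=0$, then $\times\ell\colon[A]_{t-1}\to[A]_t$ is injective for a general $\ell\in[R]_1$.
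\end{itemize}
\end{lemma}

\begin{proof}
The $f_p$ remain a regular sequence in $R[u]$. By Lemma~\ref{lem:koszul}, the only homology of $F=K(R[u])$ is $H_0(F)=A[u]$. The exact sequence of complexes
\[
0\longrightarrow F(-1)\xrightarrow{\ \times L\ }F\longrightarrow K\longrightarrow0
\]
therefore gives (a), and also
\[
[H_1(K)]_t\cong\ker\bigl(\times L\colon[A]_{t-1}\otimes_k k[u]\longrightarrow[A]_t\otimes_k k[u]\bigr).
\]
If this kernel is zero, the matrix of $\times L$ has a non-zero minor of size $\dim[A]_{t-1}$. As $k$ is infinite, the minor stays non-zero for some values of the $u_i$ in $k$. Thus $\times\ell$ is injective for one linear form $\ell$, and injectivity is an open condition on $\ell$.
\end{proof}

For distinct $i,j\in\{1,\dots,n\}$, consider the derivation
\[
D_{ij}=x_i\frac{\partial}{\partial u_j}-x_j\frac{\partial}{\partial u_i}
\]
of $T=k[u_1,\dots,u_n,x_1,\dots,x_n]$. Geometrically, it moves the hyperplane while fixing a point on it. It is homogeneous of degree $1$, and it lowers the total degree of a polynomial in the variables $u$. Expanding shows that for distinct $i,j,m$,
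\begin{equation}\label{eq:three}
x_mD_{ij}+x_iD_{jm}+x_jD_{mi}=0.
\end{equation}

\begin{lemma}\label{lem:constants}
The map $R\to T$ is injective, and its image consists of the elements killed by all the $D_{ij}$.
\end{lemma}

\begin{proof}
Each $D_{ij}$ kills $x_1,\dots,x_n$, and $D_{ij}x_0=x_ix_j-x_jx_i=0$. So it kills the image of $R$.

After inverting $x_1$ we can solve $L=0$ for $u_1$. Hence
\[
T[x_1^{-1}]=R[x_1^{-1}][u_2,\dots,u_n]
\]
is a polynomial ring over $R[x_1^{-1}]$, and $R\to T$ is injective. For $j\ge2$, the derivation $D_{1j}$ kills $R[x_1^{-1}]$, sends $u_j$ to $x_1$, and kills the other variables among $u_2,\dots,u_n$. So on this polynomial ring it is $x_1$ times the partial derivative with respect to $u_j$. Since $k$ has characteristic zero, an element of $T$ killed by all the $D_{ij}$ lies in $R[x_1^{-1}]$. By symmetry it lies in $R[x_2^{-1}]$ too, and $R[x_1^{-1}]\cap R[x_2^{-1}]=R$.
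\end{proof}

We let $D_{ij}$ act on $K_1$ coefficient by coefficient. Since $D_{ij}f_p=0$ for all $p$, it takes cycles to cycles.

\section{Main Theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a=\sum a_pe_p\in K_1$ be a non-zero cycle of degree $t$, where $2t+1\le\sigma$. By Lemma~\ref{lem:homology}(b), it suffices to show that $a$ is a boundary. Dividing $a$ by the greatest common divisor of its coefficients in $T$ gives a homogeneous cycle of degree at most $t$, and a multiple of a boundary is a boundary. So we may assume that $\gcd(a_0,\dots,a_n)=1$.

\medskip
\noindent\underline{Claim 1}: {\it $a\wedge D_{ij}a=0$ for all $i\ne j$.}
\medskip

The element $a\wedge D_{ij}a\in K_2$ has degree $2t+1$, and it is a cycle because both factors are. By Lemma~\ref{lem:homology}(a),
\[
a\wedge D_{ij}a=\delta w_{ij}\qquad\text{for some } w_{ij}\in[K_3]_{2t+1}.
\]
The basis elements of $K_3$ have degree at least $\sigma\ge 2t+1$, so the coefficients of every $w_{ij}$ lie in $k[u]$.

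Given $i\neq j$, choose a third index $m\in\{1,\dots,n\}$, which is possible as $n\ge3$. Put
\[
w=x_mw_{ij}+x_iw_{jm}+x_jw_{mi}\in[K_3]_{2t+2}.
\]
By \eqref{eq:three} we have $\delta w=a\wedge(x_mD_{ij}+x_iD_{jm}+x_jD_{mi})a=0$. By Lemma~\ref{lem:homology}(a) again, $w$ is the boundary of an element of $[K_4]_{2t+2}$. But $[K_4]_{2t+2}=0$, because the basis elements of $K_4$ have degree at least $\sigma+d_3\ge 2t+3$. Thus $w=0$. Since $x_m,x_i,x_j$ are linearly independent over $k[u]$, we get $w_{ij}=0$, and Claim 1 follows.

\medskip
\noindent\underline{Claim 2}: {\it Every $a_p$ lies in $R$.}
\medskip

We may suppose that $a_p\ne0$. Claim 1 says that $a_pD_{ij}a_q=a_qD_{ij}a_p$ for all $q$. So $a_p$ divides $a_qD_{ij}a_p$ for all $q$. As the $a_q$ have no common factor, $a_p$ divides $D_{ij}a_p$. But $D_{ij}$ lowers the degree in the variables $u$, so $D_{ij}a_p=0$. This holds for all $i\ne j$, and Lemma~\ref{lem:constants} gives Claim 2.

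\medskip
Hence $a$ is a cycle of the subcomplex $K(R)\subset K$. By Lemma~\ref{lem:koszul}, it is a boundary.
\end{proof}

\begin{remark}\label{rmk:three}
If $2t+1<\sigma$, then $[K_3]_{2t+1}=0$, and Claim 1 follows from the first paragraph of its proof. So for $n=2$ we still get injectivity when $2t\le\sigma-2$. In that case $A$ is Gorenstein of socle degree $\sigma-3$, so multiplication by $\ell$ into degree $t$ is dual to multiplication by $\ell$ into degree $\sigma-2-t$. This gives surjectivity when $2t\ge\sigma-2$, and proves Theorem~\ref{thm:HMNW}.
\end{remark}

\begin{remark}
Three cubics in three variables have Hilbert function $(1,3,6,7,6,3,1)$, so injectivity fails for $t=4=\frac{\sigma-1}{2}$. Thus the hypothesis $n\ge3$ is needed in Theorem~\ref{thm:main}. Four quadrics in four variables have Hilbert function $(1,4,6,4,1)$, so under the hypotheses of that theorem the bound cannot be raised to $\frac{\sigma}{2}$.
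\end{remark}

\section{Applications}\label{sec:applications}

Both corollaries below are due to Boij, Migliore, Mir\'o-Roig and Nagel, and they are deduced as in \cite[Section 5]{BMMN}. We take $k=\mathbb C$ and $n\ge3$, and we let $X=V(f)\subset\PP^n$ be a smooth hypersurface of degree $d\ge3$.

\subsection{Jacobian ideals}
By smoothness, the partial derivatives of $f$ form a regular sequence of forms of degree $d-1$. They generate the Jacobian ideal $J(X)$. Theorem~\ref{thm:main} applies with $\sigma=3d-3$ and gives the following.

\begin{corollary}\label{cor:jacobian}
For a general linear form $\ell$ and every $t\le\frac{3d}{2}-2$, the map $\times\ell\colon[R/J(X)]_{t-1}\to[R/J(X)]_t$ is injective.
\end{corollary}

\subsection{Maximal variation of hyperplane sections}
The hyperplane sections of $X$ have {\it maximal variation} if the rational map sending a hyperplane $H$ to the moduli point of $X\cap H$ is generically finite onto its image. Beauville gave an algebraic criterion for this.

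\begin{proposition}[\cite{Be}, Proposition 2]
Suppose that $(n,d)\ne(3,3)$. Maximal variation holds for $X$ exactly when $\times\ell\colon[R/J(X)]_{d-1}\to[R/J(X)]_d$ is injective for a general linear form $\ell$.
\end{proposition}

The degree $t=d$ lies in the range of Corollary~\ref{cor:jacobian} as soon as $d\ge4$.

\begin{corollary}
For $n\ge3$ and $d\ge4$, maximal variation holds for every smooth hypersurface of degree $d$ in $\PP^n$.
\end{corollary}

\end{document}
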